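\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate,a4wide,hyperref}

\newcommand{\G}{\mathrm{G}}
\newcommand{\Gb}{\widehat{\mathrm{G}}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\hor}{\mathrm{hor}}
\newcommand{\ver}{\mathrm{ver}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Deviation bounds in exponential LPP by reflection]
{Right-tail and exit point bounds in exponential last-passage percolation by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of two theorems of Emrah, Janjigian and Sepp\"al\"ainen on increment-stationary exponential last-passage percolation: the sharp moderate deviation bounds for the right tail of the last-passage time, and the cubic-exponential bound for the exit point. Both are deduced from one fact. A suitable exponential tilt of the last-passage time interchanges its two boundary parameters. We prove this by reflecting the array of last-passage times through the center of the rectangle. The resulting right-tail bounds have explicit constants and are uniform in the direction.
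\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note reproves the two main results of E.\ Emrah, C.\ Janjigian and T.\ Sepp\"al\"ainen \cite{EJS20} on exponential last-passage percolation (LPP) with stationary boundary weights. One says that the right tail of the rescaled last-passage time decays as $\exp\{-\frac23s^{3/2}\}$ in the moderate deviation regime. The other bounds the tail of the rescaled exit point by $\exp\{-cs^3\}$.

The arguments of \cite{EJS20} rest on a formula of E.\ Rains \cite{Rains} for one exponential moment of the last-passage time with two boundary parameters. Upper bounds for the tail follow from it readily. The lower bound has to be recovered from estimates on a Laplace transform, and most of the work lies there.

We use the whole tilted distribution instead of only its total mass. This distribution is again that of a last-passage time, with the boundary parameters interchanged. The measure that Cram\'er's method calls for is therefore explicit, and three Chernoff bounds suffice to locate it.

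The note contains the following three proofs, none of which relies on a result from the LPP literature.
\begin{enumerate}[\normalfont(i)]
\item A proof of the interchange identity by a linear change of variables (Proposition \ref{PSwap}). Burke's theorem and increment-stationarity are not used, there or later.
\item A proof of the sharp right-tail bounds (Theorem \ref{TTail}) that needs neither convex duality nor the analysis of a Laplace integral.
\item A proof of the exit point bound (Theorem \ref{TExit}) by one convexity inequality and a union bound, with the endpoint held fixed.
\end{enumerate}
Section \ref{SModel} indicates, next to each statement, which ideas come from earlier work. The applications in \cite{EJS20} to Busemann functions and competition interfaces are not revisited.

\subsection*{Notation and conventions}
We write $[k]=\{1,\dots,k\}$. The endpoint $(m,n)\in\bbZ_{>0}^2$ is fixed and usually left out of the notation, and $N=m+n$. Integrals are oriented, so that $\int_a^b=-\int_b^a$. Numerical constants have not been optimized.

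\section{Model and main results}\label{SModel}

\subsection{Last-passage times and exit points}

Let $\{\omega(i,j): i,j\in\bbZ_{\ge0}\}$ be independent rate one exponential variables. Given $w,z\in(0,1)$, place weight $0$ at the origin and, for $i,j>0$, weight $\omega(i,0)/w$ at $(i,0)$, weight $\omega(0,j)/(1-z)$ at $(0,j)$, and weight $\omega(i,j)$ at $(i,j)$. Let $\Gb^{w,z}(i,j)$ be the largest total weight of an up-right path from the origin to $(i,j)$. Put $\Gb^{w,z}=\Gb^{w,z}(m,n)$. The increment-stationary case is $\Gb^z=\Gb^{z,z}$.

For $(k,l)\in[m]\times[n]$, let $\G_{k,l}$ be the largest weight of an up-right path from $(k,l)$ to $(m,n)$. It does not depend on $w$ or $z$. Set $U_k=\sum_{i\in[k]}\omega(i,0)$ and $W_l=\sum_{j\in[l]}\omega(0,j)$. Sorting paths by their last vertex on the axes gives $\Gb^{w,z}=\max\{\Gb^{w,\hor},\Gb^{z,\ver}\}$, where
\begin{equation}\label{Ehv}
\Gb^{w,\hor}=\max_{k\in[m]}\Big\{\frac{U_k}{w}+\G_{k,1}\Big\},\qquad
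\Gb^{z,\ver}=\max_{l\in[n]}\Big\{\frac{W_l}{1-z}+\G_{1,l}\Big\}.
\end{equation}
The first of these decreases in $w$ and the second increases in $z$.

The exit point $\Z^{z,\hor}$ is the largest $k\in[m]$ with $\Gb^z=U_k/z+\G_{k,1}$, and is $0$ if there is no such $k$. The vertical exit point $\Z^{z,\ver}$ is defined in the same way from the second maximum in \eqref{Ehv}.

Transposing the lattice exchanges $m$ with $n$ and $\hor$ with $\ver$, and replaces $(w,z)$ by $(1-z,1-w)$. We refer to this as \emph{transposition}.

\subsection{Centering and scaling}

Define
\[
\gamma=(\sqrt m+\sqrt n)^2,\qquad
\zeta=\frac{\sqrt m}{\sqrt m+\sqrt n},\qquad
\sigma=\Big(\frac{\gamma}{\zeta(1-\zeta)}\Big)^{1/3},\qquad
\rho=\zeta(1-\zeta)\sigma=\Big(\frac{mn}{\gamma}\Big)^{1/3}.
\]
The first three are as in \cite{EJS20}. Transposition replaces $\zeta$ by $1-\zeta$ and preserves the others. Since $m=\gamma\zeta^2$ and $n=\gamma(1-\zeta)^2$, one has
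\begin{equation}\label{EM}
\M^t:=\frac mt+\frac n{1-t}=\gamma+\frac{\gamma(t-\zeta)^2}{t(1-t)}\qquad\text{for }t\in(0,1).
\end{equation}

For $\delta>0$ let $S_\delta=\{(m,n)\in\bbZ_{>0}^2: m\ge\delta n,\ n\ge\delta m\}$. This set is empty unless $\delta\le1$, which we assume. On $S_\delta$ we have $\rho^3\ge\frac14\min\{m,n\}\ge\delta N/8$ and $\sigma\rho^2=\sqrt{mn}\le N/2$. Hence, with $A=2\delta^{-2/3}$,
\begin{equation}\label{ECone}
A^{-1}N^{1/3}\le\rho\le\sigma\le AN^{1/3}\qquad\text{for }(m,n)\in S_\delta.
\end{equation}

\subsection{Interchange of the boundary parameters}

\begin{prop}\label{PSwap}
For $w,z\in(0,1)$ and Borel $f:\bbR\to[0,\infty)$,
\[
\E\big[f(\Gb^{w,z})\big]=\E\bigg[f(\Gb^{z,w})\exp\bigg\{-\int_z^w(\Gb^{z,w}-\M^t)\,\dd t\bigg\}\bigg].
\]
\end{prop}

\begin{proof}
Let $\mathcal C$ be the set of real arrays $g$ on $\{0,\dots,m\}\times\{0,\dots,n\}$ that vanish at the origin and are nondecreasing in each coordinate. The last-passage times form such an array. The weights are recovered from it as successive differences along the axes and as $g(i,j)-\max\{g(i-1,j),g(i,j-1)\}$ elsewhere. If the sites are listed in order of $i+j$, passing from weights to last-passage times adds to each variable a function of the earlier ones. By Fubini's theorem, this bijection from the nonnegative orthant onto $\mathcal C$ preserves Lebesgue measure. So the array $(\Gb^{w,z}(i,j))$ has the following density on $\mathcal C$:
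\begin{gather*}
p^{w,z}(g)=w^m(1-z)^n\exp\{-w\,g(m,0)-(1-z)\,g(0,n)-B(g)\},\\
B(g)=\sum_{i\in[m],\,j\in[n]}\big(g(i,j)-\max\{g(i-1,j),g(i,j-1)\}\big).
\end{gather*}

Write $x=g(m,n)$ and define the reflected array $g^*(i,j)=x-g(m-i,n-j)$. The map $g\mapsto g^*$ is a linear involution that takes $\mathcal C$ onto itself, so it preserves Lebesgue measure. It satisfies
\[
g^*(m,n)=x,\qquad g^*(m,0)=x-g(0,n),\qquad g^*(0,n)=x-g(m,0),
\]
and, after reindexing the sum,
\[
B(g^*)=\sum_{i\in[m],\,j\in[n]}\big(\min\{g(i-1,j),g(i,j-1)\}-g(i-1,j-1)\big).
\]
The maximum and the minimum of two numbers add up to their sum. The difference therefore telescopes:
\[
B(g)-B(g^*)=\sum_{i,j}\big(g(i,j)-g(i-1,j)-g(i,j-1)+g(i-1,j-1)\big)=x-g(m,0)-g(0,n).
\]
Substituting these values into $p^{z,w}(g^*)$ gives
\[
\frac{p^{w,z}(g)}{p^{z,w}(g^*)}=\Big(\frac wz\Big)^m\Big(\frac{1-z}{1-w}\Big)^ne^{-(w-z)x}
=\exp\bigg\{-\int_z^w(x-\M^t)\,\dd t\bigg\}.
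\]
Now integrate $f(x)p^{w,z}(g)$ over $\mathcal C$ and change variables from $g$ to $g^*$.
\end{proof}

The choice $f(x)=e^{(w-z)x}$ gives Rains' formula, which is \cite[Proposition 2.1]{EJS20}. Proposition \ref{PSwap} itself should also be credited to Rains. Its discrete counterpart appears as an intermediate step in the proof of \cite[Theorem 3.2]{Rains}, where it is derived from a unitary matrix integral and then used to compute the total mass. The reflected array is the reversed process of Bal\'azs, Cator and Sepp\"al\"ainen \cite[Section 4]{BCS}, and the identity has the form of the fluctuation relation of Crooks \cite{Crooks}. What we add is the direct proof above and the use of the identity for tail bounds.

\subsection{Right-tail moderate deviations for the increment-stationary LPP}

\begin{thm}\label{TTail}
Let $m,n\in\bbZ_{>0}$, $z\in(0,1)$ and $s\ge0$.
\begin{enumerate}[\normalfont(a)]
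\item If $\sqrt s\le\rho/2$ then
\[
\log\P\{\Gb^z\ge\gamma+\sigma s\}\le-\frac{2s^{3/2}}3+\log2+\sigma|z-\zeta|s+\frac{s^2}\rho.
\]
\item If $50\le\sqrt s\le\rho/300$ then
\[
\log\P\{\Gb^z\ge\gamma+\sigma s\}\ge-\frac{2s^{3/2}}3-17s-\frac{96s^2}\rho.
\]
\end{enumerate}
\end{thm}

\begin{rem}\label{RCompare}
Theorem \ref{TTail} contains \cite[Theorem 2.3]{EJS20}. Indeed, let $(m,n)\in S_\delta$ and $s\le(300A)^{-2}N^{2/3}$. By \eqref{ECone}, part (a) gives
\[
\log\P\{\Gb^z\ge\gamma+\sigma s\}\le-\frac{2s^{3/2}}3+\log2+\frac{AKs}{N^p}+\frac{As^2}{N^{1/3}}
\qquad\text{if }|z-\zeta|\le KN^{-1/3-p},
\]
for any $K\ge0$ and $p>0$. Part (b) gives, for every $z\in(0,1)$,
\[
\log\P\{\Gb^z\ge\gamma+\sigma s\}\ge-\frac{2s^{3/2}}3-17s-\frac{96As^2}{N^{1/3}}
\qquad\text{if }s\ge2500.
\]
These are the two bounds of that theorem, without its requirement that $m$ and $n$ be large.

The hypothesis on $z$ is printed there with exponent $-1/3+p$, whereas Lemmas 4.7 and 4.11 of \cite{EJS20}, which prove the theorem, have $-1/3-p$. Our lower bound covers both readings. For the upper bound the printed sign is a misprint. With it, $K=1$ and $p=1/3$ would admit every $z$, but the probability tends to $1$ as $z\to0$ while the claimed bound on its logarithm is negative for $s=4$ and large $N$.
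\end{rem}

Part (a) is the Chernoff argument of \cite{EJS20} with a direct choice of parameters. The main simplification is in part (b). The proof in \cite[Section 4]{EJS20} bounds the moment generating function on both sides, identifies its convex dual and estimates the optimizers. It then splits a Laplace integral into several ranges to find the dominant one. Section \ref{SsLB} replaces all of this by one application of Proposition \ref{PSwap} to an event of probability at least $1/2$.

Two-sided bounds of order $s^{3/2}$ with unspecified constants were proved by Bhatia \cite{Bhatia} from random matrix estimates, and for polymers and interacting diffusions by Landon and Sosoe \cite{LS}. The latter authors also report bounds with explicit constants for three polymer models in the thesis of Y.\ Xie.

\subsection{Upper bound for the exit points}

The second result is \cite[Theorem 2.5]{EJS20}, again with no lower bound on $m$ and $n$.

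\begin{thm}\label{TExit}
Fix $\delta>0$ and $K\ge0$. There are $c_0=c_0(\delta)>0$ and $s_0=s_0(\delta,K)>0$ such that
\[
\P\big\{\max\{\Z^{z,\hor},\Z^{z,\ver}\}\ge sN^{2/3}\big\}\le\exp\{-c_0s^3\}
\]
whenever $(m,n)\in S_\delta$, $s\ge s_0$, and $z\in(0,1)$ satisfies $|z-\zeta|\le KN^{-1/3}$.
\end{thm}

The proof in \cite{EJS20} applies the Cauchy--Schwarz inequality and then compares the characteristic parameters of $(m,n)$ and of a shifted endpoint. The later proofs in \cite{EJS23} and, for polymers, in \cite{LS} first bound the probability that the initial step goes the wrong way. They transfer this bound to a shifted endpoint through a distributional identity for exit points that comes from stationarity. The proof in \cite{Bhatia} uses random matrix estimates.

Section \ref{SExit} needs none of these steps. It returns to the older idea of Cator and Groeneboom \cite{CG} and of \cite{BCS}, that a distant exit point makes the last-passage time sensitive to the boundary parameter. We combine this with the Chernoff bounds that the right tail already requires.

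\section{Proof of Theorem \ref{TTail}}

\subsection{Rescaled Chernoff bounds}

Whenever $\zeta+a/\sigma\in(0,1)$, put
\[
H_a=\frac{\Gb^{\zeta+a/\sigma,\hor}-\gamma}{\sigma},\qquad
V_a=\frac{\Gb^{\zeta+a/\sigma,\ver}-\gamma}{\sigma},\qquad
\mu(a)=\frac{\M^{\zeta+a/\sigma}-\gamma}{\sigma},
\]
and let $X_{a,b}=\max\{H_a,V_b\}$. Thus $H_a$ decreases and $V_a$ increases in $a$. In these variables Proposition \ref{PSwap} reads
\begin{equation}\label{ESwap}
\E[f(X_{a,b})]=\E\bigg[f(X_{b,a})\exp\bigg\{-\int_b^a(X_{b,a}-\mu(u))\,\dd u\bigg\}\bigg].
\end{equation}

\begin{lem}\label{LBasic}
The quantities above are defined on $[-\rho/2,\rho/2]$, and on this interval
\begin{equation}\label{Emu}
|\mu(u)-u^2|\le2|u|^3/\rho\le u^2.
\end{equation}
For $a\le b$ in this interval and $x\in\bbR$,
\begin{align}
\P\{H_b\ge x\text{ or }V_a\ge x\}=\P\{X_{b,a}\ge x\}&\le\exp\bigg\{-\int_a^b(x-\mu(u))\,\dd u\bigg\},\label{ERight}\\
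\P\{X_{a,b}\le x\}&\le\exp\bigg\{-\int_a^b(\mu(u)-x)\,\dd u\bigg\}.\label{ELeft}
\end{align}
\end{lem}

\begin{proof}
Let $\kappa=\zeta(1-\zeta)=\rho/\sigma$ and $t=\zeta+u/\sigma$ with $|u|\le\rho/2$. Then $|t-\zeta|\le\kappa/2$, so $t\in(0,1)$ and $|t(1-t)-\kappa|\le|t-\zeta|\le\kappa/2$. By \eqref{EM}, $\mu(u)=u^2\kappa/(t(1-t))$. Hence $|\mu(u)-u^2|\le2u^2|t-\zeta|/\kappa$, which is \eqref{Emu}.

For \eqref{ERight}, apply \eqref{ESwap} to $X_{b,a}$ with $f$ the indicator of $[x,\infty)$. For \eqref{ELeft}, apply it to $X_{a,b}$ with $f$ the indicator of $(-\infty,x]$. In each case the exponential factor is largest at the endpoint $x$.
\end{proof}

Bounds \eqref{ERight} and \eqref{ELeft} also follow from Rains' formula by Markov's inequality, and that formula is used to bound right and left tails in \cite{EJS20} and \cite{EGO}, respectively.

\subsection{Upper bound for the right tail}

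\begin{proof}[Proof of Theorem \ref{TTail}(a)]
Put $a=\sigma(z-\zeta)$. If $|a|>\sqrt s$, the claimed bound is positive and there is nothing to prove. Otherwise, by \eqref{ERight},
\[
\P\{X_{a,a}\ge s\}\le\P\{H_a\ge s\}+\P\{V_a\ge s\}
\le\exp\bigg\{-\int_{-\sqrt s}^a(s-\mu)\,\dd u\bigg\}+\exp\bigg\{-\int_a^{\sqrt s}(s-\mu)\,\dd u\bigg\}.
\]
With $u^2$ in place of $\mu(u)$, each integral is at least $\frac23s^{3/2}-|a|s$. By \eqref{Emu}, this replacement changes each integral by at most $\int_{-\sqrt s}^{\sqrt s}2|u|^3\rho^{-1}\,\dd u=s^2/\rho$.
\end{proof}

The same computation over the whole interval $[-\sqrt s,\sqrt s]$ gives
\begin{equation}\label{EBulk}
\P\{X_{\sqrt s,-\sqrt s}\ge s\}\le\exp\bigg\{-\frac{4s^{3/2}}3+\frac{s^2}\rho\bigg\}\qquad\text{for }\sqrt s\le\rho/2.
\end{equation}
Since $\G_{1,1}\le\Gb^{w,z}$ for all $w$ and $z$, this also recovers the bulk bound \cite[Theorem 2.2]{EJS20}.

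\subsection{Lower bound for the right tail}\label{SsLB}

\begin{proof}[Proof of Theorem \ref{TTail}(b)]
By transposition we may assume that $z\le\zeta$. Then $\Gb^z\ge\Gb^{\zeta,\hor}$, so it suffices to bound $\P\{H_0\ge s\}$ from below.

Let $\Delta=16s^{3/2}/\rho$. Then $\Delta\le s$, and \eqref{Emu} gives $|\mu(u)-u^2|\le\Delta$ for $|u|\le2\sqrt s$. Define $r\ge1$ and $y$ by
\[
(r-1)^2=s+\Delta+2,\qquad y=(r+1)^2+\Delta+2=s+4(r+1)+2\Delta.
\]
Since $s\ge2500$, we have $\sqrt s\le r$ and $r+1\le2\sqrt s$. Therefore
\[
\mu\ge s+2\ \text{ on }[-r,-r+1]\qquad\text{and}\qquad\mu\le y-2\ \text{ on }[-r-1,1].
\]
Apply \eqref{ELeft} on $[-r,-r+1]$, and \eqref{ERight} on $[-r-1,-r]$ and on $[0,1]$. This gives
\[
\P\{X_{-r,-r+1}\le s\}\le e^{-2},\qquad\P\{H_{-r}\ge y\}\le e^{-2},\qquad\P\{V_0\ge y\}\le e^{-2}.
\]
Since $X_{-r,-r+1}\le X_{-r,0}=\max\{H_{-r},V_0\}$, it follows that
\[
\P\{s\le X_{-r,0}\le y\}\ge1-3e^{-2}\ge\tfrac12.
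\]

Now interchange the parameters. By \eqref{ESwap} with $f$ the indicator of $[s,y]$,
\[
\P\{X_{0,-r}\ge s\}\ge\frac12\exp\bigg\{-\int_{-r}^0(y-\mu(u))\,\dd u\bigg\}.
\]
The maximum of $rs-r^3/3$ over $r\ge0$ is $\frac23s^{3/2}$, so the integral is at most
\[
ry-\frac{r^3}3+r\Delta=\Big(rs-\frac{r^3}3\Big)+4r(r+1)+3r\Delta
\le\frac{2s^{3/2}}3+16s+\frac{96s^2}\rho=:J.
\]

It remains to discard the vertical boundary. Since $V_{-r}\le V_{-\sqrt s}\le X_{\sqrt s,-\sqrt s}$, \eqref{EBulk} gives
\[
\P\{V_{-r}\ge s\}\le\exp\bigg\{-\frac{4s^{3/2}}3+\frac{s^2}\rho\bigg\}\le\frac14e^{-J}.
\]
The last step holds because $16s+\log4\le s^{3/2}/3$ and $97s^2/\rho\le s^{3/2}/3$ in the given range of $s$. Hence
\[
\P\{H_0\ge s\}\ge\P\{X_{0,-r}\ge s\}-\P\{V_{-r}\ge s\}\ge\tfrac14e^{-J}\ge e^{-J-s}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{TExit}}\label{SExit}

\begin{lem}\label{LExit}
Let $z\in(0,1)$ and $r>0$ satisfy $\sigma|z-\zeta|\le r\le\rho/8$. Then
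\[
\P\{\Z^{z,\hor}\ge60\sigma^2r\}\le3e^{-r^3}.
\]
\end{lem}

\begin{proof}
Put $a=\sigma(z-\zeta)$ and $k=\lceil60\sigma^2r\rceil$, and consider the event $\{\Z^{z,\hor}\ge k\}$. By \eqref{Ehv}, $\Gb^{w,\hor}$ is a convex function of $1/w$, and on this event its right derivative at $1/z$ is at least $U_k$. So for $0<w'<w<z$,
\[
\Gb^{w',\hor}-\Gb^{w,\hor}\ge\Big(\frac1{w'}-\frac1w\Big)U_k\ge(w-w')U_k.
\]
On the same event $H_{a-r}\ge H_a\ge V_a$, so that $H_{a-r}=X_{a-r,a}$. Taking $w=z-r/\sigma$ and $w'=z-2r/\sigma$ above, we obtain
\[
H_{a-2r}-X_{a-r,a}\ge rU_k/\sigma^2.
\]
Consequently,
\[
\P\{\Z^{z,\hor}\ge k\}\le\P\{H_{a-2r}\ge33r^2\}+\P\{X_{a-r,a}\le-r^2\}+\P\{U_k\le34\sigma^2r\}.
\]
By \eqref{Emu}, $0\le\mu\le32r^2$ on $[a-3r,a]\subset[-4r,4r]$. The first term is thus at most $e^{-r^3}$ by \eqref{ERight} on $[a-3r,a-2r]$, and so is the second by \eqref{ELeft} on $[a-r,a]$. Since $\E[e^{-U_k}]=2^{-k}$ and $r\le\sigma$, the third is at most $e^{34\sigma^2r}2^{-k}\le e^{-\sigma^2r}\le e^{-r^3}$.
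\end{proof}

\begin{proof}[Proof of Theorem \ref{TExit}]
The exit points never exceed $N$, so assume that $s\le N^{1/3}$. Put
\[
c=\frac1{60A^2},\qquad s_0=\frac{\max\{AK,2\}}c,\qquad r=cs.
\]
For $s\ge s_0$, \eqref{ECone} shows that $\sigma|z-\zeta|\le AK\le r\le\rho/8$ and $60\sigma^2r\le sN^{2/3}$. By Lemma \ref{LExit} and its transpose, the probability in the theorem is at most $6e^{-r^3}$. As $r\ge2$, this is at most $e^{-r^3/2}$, which proves the claim with $c_0=c^3/2$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BCS}
M.~Bal\'azs, E.~Cator and T.~Sepp\"al\"ainen.
Cube root fluctuations for the corner growth model associated to the exclusion process.
\emph{Electron. J. Probab.} 11:1094--1132, 2006.

\bibitem{Bhatia}
M.~Bhatia.
Moderate deviation and exit time estimates for stationary last passage percolation.
arXiv:2004.12987, 2020.

\bibitem{CG}
E.~Cator and P.~Groeneboom.
Second class particles and cube root asymptotics for Hammersley's process.
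\emph{Ann. Probab.} 34:1273--1295, 2006.

\bibitem{Crooks}
G.~E.~Crooks.
Entropy production fluctuation theorem and the nonequilibrium work relation for free energy differences.
\emph{Phys. Rev. E} 60:2721--2726, 1999.

\bibitem{EGO}
E.~Emrah, N.~Georgiou and J.~Ortmann.
Coupling derivation of optimal-order central moment bounds in exponential last-passage percolation.
arXiv:2204.06613, 2022.

\bibitem{EJS20}
E.~Emrah, C.~Janjigian and T.~Sepp\"al\"ainen.
Right-tail moderate deviations in the exponential last-passage percolation.
arXiv:2004.04285, 2020.

\bibitem{EJS23}
E.~Emrah, C.~Janjigian and T.~Sepp\"al\"ainen.
Optimal-order exit point bounds in exponential last-passage percolation via the coupling technique.
\emph{Probab. Math. Phys.} 4(3), 2023. arXiv:2105.09402.

\bibitem{LS}
B.~Landon and P.~Sosoe.
Upper tail bounds for stationary KPZ models.
arXiv:2208.01507, 2022.

\bibitem{Rains}
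E.~M.~Rains.
A mean identity for longest increasing subsequence problems.
arXiv:math/0004082, 2000.

\end{thebibliography}

\end{document}
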